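\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THE}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\theoremstyle{definition}
\newtheorem{REMS}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lbd}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\hr}{\hat\rho}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\elaw}{\stackrel{d}{=}}
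\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Homogeneous functionals of a stable process stopped at zero]{The area and the homogeneous functionals of a general stable process stopped at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strictly $\al$-stable process $L$ with arbitrary asymmetry is run until it hits the point zero, and $|L|^q$ is integrated separately over the times when $L>0$ and $L<0$. We find the joint law of the two integrals for all parameters making them finite. The pair is distributed as the product of the corresponding functional for the process without negative jumps, and of an independent vector with Beta-like moments. Linear combinations of the coordinates of this vector have densities given by double sine functions. For the signed area the density is elementary, and this extends an identity of Letemplier and Simon to every stable process that hits zero.
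\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L=\{L_t,\,t\ge0\}$ be a strictly $\al$-stable L\'evy process issued from one, with positivity parameter $\rho=1-\hr$ and normalization
$$\esp[e^{\ii\theta(L_1-1)}]\;=\;\exp\big(-|\theta|^\al e^{\ii\pi\al(1/2-\rho)\sgn\theta}\big),\qquad\theta\in\rl.$$
Here $\rho\in[0,1]$ if $\al<1$, $\rho\in(0,1)$ if $\al=1$, and $\rho\in[1-1/\al,1/\al]$ if $\al\in(1,2]$. The hitting time $T=\inf\{t>0,\,L_t=0\}$ is a.s.\ finite if $\al>1$ and a.s.\ infinite otherwise, see Example 43.22 in \cite{Sa}. When $\al\in(1,2)$ and $L$ has no negative jumps, Letemplier and Simon \cite{LS2} proved that $\int_0^TL_t\,dt$ has the law of
\begin{equation}\label{LS}
\cA_\al\;=\;\Big(\frac{\al+1}{4}\Big)\times\Z_{\frac{2}{\al+1}}^{\,2}\times\B_{\frac12,\frac{\al-1}{2(\al+1)}}^{-1},
\end{equation}
the Brownian case being due to Lefebvre \cite{Le}. We write $\B_{c,d}$ and $\bG_c$ for the usual Beta and Gamma variables, and $\Z_c$ for the positive variable with Laplace transform $e^{-\lbd^c}$. Factors separated by $\times$ are independent.

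This identity has since been extended in \cite{LS3} to $\int L_t^q\,dt$, for all $(\al,\rho,q)$, when the integral is stopped at the first passage \emph{below} zero. Other areas in the spectrally positive case are studied in \cite{Pr}. A process with negative jumps, however, crosses zero strictly before $T$, and less is known about integrals which run up to $T$. The law of $T$ itself was found in \cite{KKPW} and \cite{LS1}. Some other integrals reduce to perpetuities of the L\'evy processes treated in \cite{KP,KPW}, namely when the negative part of the path is discarded, or when both the process and the integrand are symmetric. In general one faces the signed perpetuity of a Markov additive process, whose finiteness and tails are studied in \cite{AW}. To our knowledge, the law of the area $\int_0^TL_t\,dt$ was not known for any stable process with negative jumps.

In this paper we determine, for all $(\al,\rho,q)$, the joint law of
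$$A_+\;=\;\int_0^T|L_t|^q\,\Un_{\{L_t>0\}}\,dt\qquad\mbox{and}\qquad A_-\;=\;\int_0^T|L_t|^q\,\Un_{\{L_t<0\}}\,dt,$$
and hence the law of $\int_0^TV(L_t)\,dt$ for every positively homogeneous function $V$. For $\al\neq1$, set $\ga=|\al+q|$, $\delta=|\al-1|$ and
$$(a,b)\;=\;\begin{cases}(1-\al\rho,\,1-\al\hr)&\mbox{if }\al>1,\\(\al\rho,\,\al\hr)&\mbox{if }\al<1.\end{cases}$$
Then $a,b\ge0$ and $a+b+\delta=1$, and $b=0$ exactly when $L$ has no negative jumps. In this case $A_-=0$, and we denote $A_+$ by $\cA_{\al,q}$. The law of $\cA_{\al,q}$ is expressed in \cite{LS3} through an infinite Beta product, and its moments are rederived in \eqref{m} below. Of course, $\cA_{\al,1}\elaw\cA_\al$.

Let $\bC$ be a symmetric Cauchy process with exponent $|\theta|$. Let $X$ start from one and evolve according to
$$dX_t\;=\;\begin{cases}\sin(\pi b)\,d\bC_t-\cos(\pi b)\,dt&\mbox{if }X_{t-}>0,\\ \sin(\pi a)\,d\bC_t+\cos(\pi a)\,dt&\mbox{if }X_{t-}<0.\end{cases}$$
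Until $X$ leaves $D_n=\{1/n<|x|<n\}$, each change of sign needs a jump of $\bC$ of size at least $1/n$. Hence $X$ is defined pathwise up to the limit $\zeta$ of these exit times. We set
$$Y_\pm\;=\;\ga\int_0^\zeta|X_t|^{\ga-1}\,\Un_{\{\pm X_t>0\}}\,dt.$$

For $\ga>0$, let $G(z)=\Ga_2(z\,|\,1,\ga)$ be Barnes' double Gamma function \cite{Ba}, normalized as in \cite{Ru}. It is meromorphic, zero-free and positive on $(0,\infty)$. Its poles are the points $-j-k\ga$ with integers $j,k\ge0$, and
\begin{equation}\label{G}
\sqrt{2\pi}\,G(z)\;=\;\Ga(z)\,G(z+\ga)\;=\;\ga^{z/\ga-1/2}\,\Ga(z/\ga)\,G(z+1).
\end{equation}
The double sine function $S(z)=G(z)/G(1+\ga-z)$ therefore satisfies
\begin{equation}\label{S}
\frac{S(z+\ga)}{S(z)}=2\sin(\pi z),\qquad\frac{S(z+1)}{S(z)}=2\sin\Big(\frac{\pi z}{\ga}\Big),\qquad S(z)S(1+\ga-z)=1.
\end{equation}
We use two functions built on $S$. The first one is
$$[c]_s\;=\;\Ga(1+s)\,\frac{S(\ga)\,S(c+\ga s)}{S(c)\,S(\ga+\ga s)},\qquad 0<c<1+\ga.$$
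The second one is defined on $\rl$, for $c>0$, by $\om_c(0)=1$ and
$$\om_c(y)\;=\;y^{\frac{c-1-\ga}{2\ga}}\,\Big|S\Big(\frac c2+\frac{\ii\log y}{2\pi}\Big)\Big|^2,\qquad\om_c(-y)\;=\;\om_{c+1}(y),\qquad y>0.$$
Our main result reads as follows.

\begin{THE}
If $(\al-1)(\al+q)\le0$, then $A_++A_-=\infty$ a.s. If $(\al-1)(\al+q)>0$, then $A_\pm$ and $Y_\pm$ are a.s.\ finite, and the following holds.

\smallskip
{\em (a)} For every $\rho$,
\begin{equation}\label{Main}
(A_+,A_-)\;\elaw\;\cA_{\al,q}\times(Y_+,Y_-).
\end{equation}

{\em (b)} If $b=0$ then $(Y_+,Y_-)=(1,0)$. If $b>0$ then $Y_\pm>0$ a.s.\ and
\begin{equation}\label{Beta}
\esp[Y_+^u\,Y_-^v]\;=\;\frac{[a+\ga]_u\;[b]_v}{[a+b+\ga]_{u+v}}
\end{equation}
whenever $\ga\re u>-a-\ga$, $-b<\ga\re v<1$ and $\ga\re(u+v)<\delta$.

\smallskip
{\em (c)} If $b>0$, $\lbd>0$ and $\mu\ne0$, then $\lbd Y_++\mu Y_-$ has a density proportional to
$$\om_b(y/\lbd)\,\om_{a+\ga}(y/\mu)\cdot\begin{cases}y^{1/\ga}\,\Un_{\{y>0\}}&\mbox{if }\mu>0,\\1&\mbox{if }\mu<0.\end{cases}$$
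\end{THE}

With Pochhammer symbols in place of the brackets, \eqref{Beta} would give the moments of $(\B_{a+\ga,b},1-\B_{a+\ga,b})$. For the area, which is $A_+-A_-$ with $q=1$, the double sine functions cancel out. Thus \eqref{LS} holds for all $\rho$ at the cost of one elementary factor.

\begin{COR}\label{area}
Let $\al\in(1,2)$, $r=1/(\al+1)$ and $\beta=\al\hr$. Suppose that $L$ has negative jumps, that is $\beta<1$. Then
$$\int_0^TL_t\,dt\;\elaw\;\Big(\frac{\al+1}{4}\Big)\times\Z_{\frac{2}{\al+1}}^{\,2}\times\B_{\frac12,\frac{\al-1}{2(\al+1)}}^{-1}\times\Y,$$
where $\Y$ has density $\kappa\,g_{1+\beta}(y)$ for $y\ge0$ and $\kappa\,g_\beta(-y)$ for $y\le0$, with
$$g_d(y)=\frac{y^{2r}-2y^r\cos(\pi rd)+1}{y^2-2y\cos(\pi d)+1}\qquad\mbox{and}\qquad\kappa=\frac{\sin(\pi\beta)\cos(\pi r)}{2\pi\sin(\pi r\beta)\sin(\pi r(1+\beta))}\cdot$$
\end{COR}

The density of $\cA_\al$ is exponentially small at zero and has order $x^{-1-r}$ at infinity \cite{LS2}. Negative jumps change both features. Moreover, the two tails of the area are equivalent, however asymmetric the process is.

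\begin{COR}\label{sign}
In the setting of Corollary \ref{area},
$$\pb\Big[\int_0^TL_t\,dt<0\Big]\;=\;\frac{\sin(2\pi r\beta)-\beta\sin(2\pi r)}{4\sin(\pi r)\sin(\pi r\beta)\sin(\pi r(1+\beta))}\cdot$$
The area has a positive continuous density $f$ on $\rl$, with $f(0)=\kappa(\al+1)\Ga(\al)$ and
$$f(x)\;\sim\;\kappa\,(\al+1)^{1-2r}\,\frac{\Ga(1-r)\Ga(2-\al)}{\Ga(r)\Ga(2r)}\;|x|^{-\frac{2\al}{\al+1}}\qquad\mbox{as }x\to\pm\infty.$$
\end{COR}

Our last result gives the marginals, and a law of the arcsine type. For $q=0$, it describes how the time $T$ is shared between the two half-lines.

\begin{COR}\label{ratio}
Suppose $(\al-1)(\al+q)>0$ and $b>0$. Then $Y_+$ and $Y_-$ have densities on $(0,\infty)$ proportional to $y^{a/\ga}\om_b(y)$ and $y^{b/\ga-1}\om_{a+\ga}(y)$ respectively. Moreover,
$$\frac{A_+}{A_-}\;\elaw\;\bG_1^{\ga}\times\bG_1^{-\ga}\times\W,$$
where $\W$ has a density on $(0,\infty)$ proportional to $y^{a/\ga}\om_\delta(y)$.
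\end{COR}

The reason for \eqref{Main} is that the generators of $L$ and $X$ act on power functions through the same trigonometric matrix, up to a scalar factor. For $L$, this is the Lamperti--Kiu exponent computed in \cite{CPR,KKPW}. As in \cite{KP,KKPW}, we exhibit a solution of a functional equation for moments and then show that it is the right one. Here the equation has two variables, and the identification is made with a martingale. The functions $\om_c$ appear, for $\ga=\al$, in the Wiener--Hopf factors of $L$. The rotation of their argument used in the proof of (c) is in the spirit of Kuznetsov and Kwa\'snicki \cite{KK}.

\section{Proofs}

\subsection{Proof of the Theorem}

We use two standard consequences of the Stirling--Barnes expansion, see \cite{Ba,Ru} and also \cite{KK}, where $1/S$ is denoted by $S_2$. For $c\in\rl$, as $|\im z|\to\infty$ and uniformly in vertical strips,
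\begin{align}
\log|G(z+c)/G(z)|\;&=\;\frac{\pi c}{2\ga}\,|\im z|+O(\log|\im z|),\label{AsG}\\
\log|S(z)|\;&=\;\frac{\pi}{\ga}\Big(\re z-\frac{1+\ga}{2}\Big)|\im z|+o(1).\label{AsS}
\end{align}
We also need the elementary identity
\begin{equation}\label{trig}
\sin(x+\theta)\sin(y+\theta)-\sin x\sin y\;=\;\sin\theta\,\sin(x+y+\theta).
\end{equation}
Since the L\'evy measures have no atoms, a.s.\ neither $L$ nor $X$ jumps to zero.

\subsubsection{The divergent case}

If $\al=1$, then $T=\infty$ and $L$ is recurrent. It spends an infinite time in $(1/2,3/2)$ by Theorem 35.4 in \cite{Sa}, so that $A_+=\infty$.

Suppose $\al\ne1$ and $(\al-1)(\al+q)\le0$. Let $\sigma_0=0$ and
$$\sigma_{k+1}=\inf\{t>\sigma_k,\;|L_t/L_{\sigma_k}-1|\ge1/2\}.$$
These times are smaller than $T$. If their limit $\sigma$ is finite, then $L_{\sigma_k}\to L_\sigma$ by quasi-left-continuity, which forces $L_\sigma=0$. Hence $\sigma=T$. It follows that $|L_{\sigma_k}|$ tends to $0$ if $\al>1$ and, by transience, to $\infty$ if $\al<1$. In both cases $|L_{\sigma_k}|^{\al+q}\ge1$ for large $k$. By scaling, the conditional law of
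$$J_k=|L_{\sigma_k}|^{-\al-q}\int_{\sigma_k}^{\sigma_{k+1}}|L_t|^q\,dt$$
given the past at $\sigma_k$ is one of two fixed laws on $(0,\infty)$. The conditional Borel--Cantelli lemma gives $\sum J_k=\infty$, whence $A_++A_-=\infty$ a.s.

\subsubsection{Two lemmas}

From now on $(\al-1)(\al+q)>0$. We treat $L$ and $X$ together, and write $R$ for either process. Set
$$(\eta,\eps)=(\al,\sgn(\al-1))\;\mbox{ if }R=L,\qquad(\eta,\eps)=(1,1)\;\mbox{ if }R=X,$$
and
$$\br x=|x|^\eps,\qquad K(w)=\pi^{-1}\,\Ga(\eta-\eps w)\,\Ga(1+\eps w).$$
Let $\cL$ be the generator of $R$, viewed as an integro-differential operator on $\rl\setminus\{0\}$. For $n\ge 2$, let $\tau_n$ be the exit time of $R$ from $D_n$, and set $\zeta=\lim\tau_n$. For $R=L$, quasi-left-continuity shows as above that $\zeta=T$. Therefore
$$I_\pm\;=\;\int_0^\zeta\br{R_t}^\ga\,|R_t|^{-\eta}\,\Un_{\{\pm R_t>0\}}\,dt$$
equals $A_\pm$ if $R=L$, and $Y_\pm/\ga$ if $R=X$.

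\begin{LEM}\label{gen}
Let $0<\re w<\delta$ and $h(x)=h_\pm\br x^w$ for $\pm x>0$, where $h_\pm$ are constants. Then
$$\cL h(x)\;=\;-K(w)\,\br x^w|x|^{-\eta}\cdot\begin{cases}h_+\sin\pi(b+w)-h_-\sin\pi b&\mbox{if }x>0,\\h_-\sin\pi(a+w)-h_+\sin\pi a&\mbox{if }x<0.\end{cases}$$
\end{LEM}

\begin{proof}
By scaling and by reflection, which exchanges $a$ and $b$, we may take $x=1$. Set $z=\eps w$, so that $-1<\re z<\eta$.

Let first $R=L$. If $\al=2$, the claim is $K(w)\sin\pi w=w(1-w)$, which is Euler's reflection formula. If $\al<2$, the L\'evy density is $c_\pm|y|^{-1-\al}$ for $\pm y>0$, with $\pi c_+=\Ga(1+\al)\sin\pi\al\rho$ and $\pi c_-=\Ga(1+\al)\sin\pi\al\hr$. The coefficient of $h_-$ in $\cL h(1)$ is
$$c_-\int_0^\infty y^z(1+y)^{-1-\al}\,dy\;=\;K(w)\sin\pi\al\hr.$$
The coefficient of $h_+$ is
$$\sum_\pm c_\pm\int_0^\infty\big((1\pm y)^z\,\Un_{\{1\pm y>0\}}-1\mp zy\,\Un_{\{\al>1\}}\big)\frac{dy}{y^{1+\al}}\cdot$$
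These are analytically continued Beta integrals, and the sum equals
$$\Ga(-\al)\Big(c_+\frac{\Ga(\al-z)}{\Ga(-z)}+c_-\frac{\Ga(1+z)}{\Ga(1+z-\al)}\Big)\;=\;-K(w)\sin\pi(\al\hr-z).$$
For both signs of $\al-1$ one has $\sin\pi\al\hr=\sin\pi b$ and $\sin\pi(\al\hr-z)=\sin\pi(b+w)$, as required.

Let now $R=X$. The two coefficients above are valid for $-1<\re z<\al$. Letting $\al\to1$ with $\rho=1/2$ and $z=w$, we see that the generator of $\bC$ applied to $h$ takes the value $K(w)(h_--h_+\cos\pi w)$ at $1$. Moreover $h'(1)=wh_+=K(w)h_+\sin\pi w$. Combining these two quantities with weights $\sin\pi b$ and $-\cos\pi b$ gives the claim.
\end{proof}

\begin{LEM}\label{verif}
Let $\re\lbd\ge0$, $\re\mu\ge0$ and $V(x)=(\lbd\Un_{\{x>0\}}+\mu\Un_{\{x<0\}})\br x^\ga|x|^{-\eta}$. Let $\varphi$ be a $C^2$ function on $\rl\setminus\{0\}$ such that $\cL\varphi=V\varphi$ and
$$|\varphi(x)-1|\;\le\;C\,(\br x^{w_1}+\br x^{w_2})$$
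for some $0<w_1\le w_2<\delta$. If $\lbd,\mu>0$, or if $I_\pm$ are a.s.\ finite, then
$$\varphi(1)=\esp[e^{-\lbd I_+-\mu I_-}].$$
\end{LEM}

\begin{proof}
Fix $w\in(w_2,\delta)$, and take $h$ as in Lemma \ref{gen} with the positive constants
$$h_+=\sin\pi(a+w)+\sin\pi b,\qquad h_-=\sin\pi(b+w)+\sin\pi a.$$
By \eqref{trig}, one has $\cL h(x)=-K(w)\sin(\pi w)\sin(\pi(\delta-w))\br x^w|x|^{-\eta}$, which is at most $-c_n<0$ on $D_n$.

For $\psi=h$ or $\varphi$, the process $\psi(R_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\cL\psi(R_s)\,ds$ is a martingale. Indeed, write $\psi=\psi_1+\psi_2$, where $\psi_1$ is $C^2$ with compact support and $\psi_2$ vanishes near the closure of $D_n$. It\^o's formula applies to $\psi_1$. The compensation formula applies to $\psi_2$, because the integral of $|\psi_2|$ against the jump kernel is bounded on $D_n$.

Taking $\psi=h$ gives $\esp[h(R_{t\wedge\tau_n})]+c_n\esp[t\wedge\tau_n]\le h_+$. Hence $\tau_n<\infty$ a.s.\ and, by Fatou's lemma,
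$$\esp[\br{R_{t\wedge\tau_n}}^w]\le C'\qquad\mbox{for all }n\mbox{ and all }t\in[0,\infty].$$
Take now $\psi=\varphi$. Since $V$ is bounded on $D_n$, an integration by parts shows that $\varphi(R_{t\wedge\tau_n})\exp(-\int_0^{t\wedge\tau_n}V(R_s)ds)$ is a martingale. It is bounded in $L^{w/w_2}$, so that
$$\varphi(1)\;=\;\esp\Big[\varphi(R_{\tau_n})\exp\Big(-\int_0^{\tau_n}V(R_s)\,ds\Big)\Big].$$
Finally, $\br{R_{\tau_n}}\notin(1/n,n)$ implies $\esp[\br{R_{\tau_n}}^{w_i}]\le n^{-w_i}+C'n^{w_i-w}\to0$ for $i=1,2$. Thus $\varphi(R_{\tau_n})\to1$ in $L^1$, and we conclude by bounded convergence.
\end{proof}

Our functions $\varphi$ will be Mellin--Barnes integrals. Set $s_*=\min(1,\delta/(2\ga))$ and fix $s_0\in(0,s_*)$. Let $\mm$ be the complex measure made of a unit mass at $0$ and of $\Ga(-s)\,ds/(2\pi\ii)$ on the upward line $\re s=s_0$. Classically,
\begin{equation}\label{exp}
\int y^s\,\mm(ds)\;=\;e^{-y},\qquad\re y>0.
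\end{equation}
Suppose that $F$ is holomorphic near the strip $s_0-1\le\re s\le s_0$, and that $\Ga(-s)F(s)$ decays exponentially there. Then
\begin{equation}\label{shift}
\int(-s)F(s-1)\,\mm(ds)\;=\;\int F(s)\,\mm(ds),
\end{equation}
where $sF(s-1)$ is read as $0$ at $s=0$. Indeed, the left-hand side is the integral of $\Ga(-s)F(s)/(2\pi\ii)$ along $\re s=s_0-1$, and moving this line to $\re s=s_0$ produces the term $F(0)$.

\subsubsection{Proof of {\rm (a)} and {\rm (b)}}

By \eqref{G}, the function $[c]_s$ is a constant multiple of
$$\ga^{-s}\,\frac{G(c+\ga s)\,G(1-\ga s)}{G(1+\ga+\ga s)\,G(1+\ga-c-\ga s)}\cdot$$
Hence $[c]_s$ is holomorphic for $-c<\ga\re s<1$, and $1/[c]_s$ is holomorphic for $-1-\ga<\ga\re s<1+\ga-c$. By \eqref{AsG},
\begin{equation}\label{AsP}
\log|[c]_s|\;=\;\pi(c-\ga-1/2)\,|\im s|+O(\log|\im s|).
\end{equation}
With the convention $[0]_s=\Un_{\{s=0\}}$, the first relation in \eqref{S} gives, for $c\in[0,1)$,
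\begin{align}
[c+\ga]_s\,\sin\pi c\;&=\;[c]_s\,\sin\pi(c+\ga s),\label{P1}\\
[c+\ga]_s\,\sin\pi\ga s\;&=\;s\,[c+\ga]_{s-1}\,\sin\pi(c+\ga s).\label{P2}
\end{align}

Set $m(s)=\ga^{-s}$ if $R=X$. If $R=L$, set
\begin{equation}\label{m}
m(s)\;=\;\ga^{-s}\cdot\begin{cases}\dfrac{G(\al)\,G(1-\ga s)}{G(1)\,G(\al-\ga s)}&\mbox{if }\al>1,\\[4mm]\dfrac{G(1+\ga)\,G(\al+\ga+\ga s)}{G(\al+\ga)\,G(1+\ga+\ga s)}&\mbox{if }\al<1.\end{cases}
\end{equation}
In all three cases $m$ is holomorphic for $-1<\re s<\delta/\ga$, and bounded on closed substrips by \eqref{AsG}. By \eqref{G} and the reflection formula,
$$s\,m(s-1)\;=\;K(\ga s)\sin(\pi\ga s)\,m(s).$$
Together with \eqref{P2}, this shows that $H(s)=m(s)/[a+b+\ga]_s$, which is holomorphic on the same strip, satisfies
\begin{equation}\label{H}
H(s-1)\;=\;K(\ga s)\sin(\pi(a+b+\ga s))\,H(s).
\end{equation}

Our candidates for the moments of $(I_+,I_-)$, when the starting point is $\pm1$, are
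$$M_+(u,v)=H(u+v)\,[a+\ga]_u\,[b]_v,\qquad M_-(u,v)=H(u+v)\,[a]_u\,[b+\ga]_v.$$
Let $u,v$ lie in the support of $\mm$, not both zero, and set $w=\ga(u+v)$. We claim that
\begin{equation}\label{FE}
K(w)\big(M_+(u,v)\sin\pi(b+w)-M_-(u,v)\sin\pi b\big)\;=\;u\,M_+(u-1,v),
\end{equation}
the right-hand side being read as $0$ if $u=0$. For $u=0$, this is \eqref{P1} with $c=b$. For $u\neq0$, we apply \eqref{P1} with $c=a$ and $c=b$ to write the left-hand side as
$$\frac{K(w)\,M_+(u,v)}{\sin\pi(a+\ga u)}\,\big(\sin\pi(a+\ga u)\sin\pi(b+w)-\sin\pi a\,\sin\pi(b+\ga v)\big).$$
By \eqref{trig}, this is the product of $[b]_v$ and of the two factors
$$K(w)\sin(\pi(a+b+w))\,H(u+v)\qquad\mbox{and}\qquad\frac{[a+\ga]_u\sin\pi\ga u}{\sin\pi(a+\ga u)}\cdot$$
They equal $H(u+v-1)$ and $u\,[a+\ga]_{u-1}$ by \eqref{H} and \eqref{P2}, which proves \eqref{FE}. Exchanging $(a,u,M_+)$ with $(b,v,M_-)$ gives a companion equation, with right-hand side $vM_-(u,v-1)$.

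Next we bound $M_+$. Set $y=\im u$ and $y'=\im v$. By \eqref{AsP}, when the real parts stay in a compact subset of the domain of holomorphy found above, $|M_+(u,v)|$ is at most a polynomial in $|y|+|y'|$ times $e^{-\pi\Phi(y,y')}$, where
$$\Phi(y,y')=(\tfrac12-a)|y|+(\tfrac12+\ga-b)|y'|+(a+b-\tfrac12)|y+y'|.$$
(If $b=0$, only $v=0$ matters.) The even function $\Phi$ is linear on each of the six sectors cut out by the lines $y=0$, $y'=0$ and $y+y'=0$. Its values at $(1,0)$, $(0,1)$ and $(1,-1)$ are $b$, $a+\ga$ and $\delta+\ga$. Hence $\Phi\ge0$, and $M_+$ grows at most polynomially. By symmetry, so does $M_-$.

For $\lbd,\mu>0$ and $\pm x>0$, we may therefore define
$$\varphi(x)\;=\;\iint\lbd^u\mu^v\,M_\pm(u,v)\,\br x^{\ga(u+v)}\,\mm(du)\,\mm(dv).$$
The density of $\mm$ decays exponentially, so $\varphi$ is smooth. Since $M_\pm(0,0)=1$, it satisfies the bound of Lemma \ref{verif} with $w_1=\ga s_0$ and $w_2=2\ga s_0$. For fixed $x$, the integral defining $\cL h(x)$ in Lemma \ref{gen} converges absolutely, with a bound $O(1+|w|^2)$ on vertical lines. We can thus apply $\cL$ under the integral sign. For $x>0$, Lemma \ref{gen}, \eqref{FE} and \eqref{shift} in the variable $u$ yield
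\begin{align*}
\cL\varphi(x)\;&=\;|x|^{-\eta}\iint(-u)\,\lbd^u\mu^v\,M_+(u-1,v)\,\br x^{\ga(u+v)}\,\mm(du)\,\mm(dv)\\
&=\;\lbd\,\br x^\ga|x|^{-\eta}\,\varphi(x).
\end{align*}
The companion equation gives the same for $x<0$, with $\mu$ instead of $\lbd$. By Lemma \ref{verif},
\begin{equation}\label{Lap}
\esp[e^{-\lbd I_+-\mu I_-}]\;=\;\iint\lbd^u\mu^v\,M_+(u,v)\,\mm(du)\,\mm(dv).
\end{equation}

Letting $\lbd,\mu\to0$ shows that $I_\pm$ are a.s.\ finite. Letting only one parameter tend to zero identifies the two single line integrals in \eqref{Lap} with $\esp[e^{-\lbd I_+}-1]$ and $\esp[e^{-\mu I_-}-1]$. The double line integral is then $\esp[(e^{-\lbd I_+}-1)(e^{-\mu I_-}-1)]$. In these three integrals the integrands are holomorphic and decay exponentially for real parts in $(0,s_*)$, so Mellin's inversion theorem applies. Since $\int_0^\infty(e^{-\lbd x}-1)\lbd^{-s-1}d\lbd=\Ga(-s)x^s$ for $0<\re s<1$, we obtain
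\begin{equation}\label{Mom}
\esp[I_+^uI_-^v]\;=\;M_+(u,v)
\end{equation}
whenever each of $u,v$ is zero or has its real part in $(0,s_*)$, with $0^0=1$.

If $b=0$ then $X_t=1-t$, and (a) and (b) are clear. In this case \eqref{Mom} with $R=L$ gives $\esp[\cA_{\al,q}^u]=m(u)$.

Suppose $b>0$. Clearly $I_+>0$, and letting $v\downarrow0$ in \eqref{Mom} with $u=0$ shows that $I_->0$ a.s. For $R=X$, \eqref{Mom} is \eqref{Beta} for small positive real parts. For $R=L$, since \eqref{m} does not depend on $\rho$, it then reads
$$\esp[A_+^uA_-^v]\;=\;\esp[\cA_{\al,q}^{u+v}]\;\esp[Y_+^uY_-^v].$$
This proves (a), by uniqueness of Mellin transforms.

Last, the right-hand side of \eqref{Beta} is holomorphic on the convex tube described in (b). By Landau's theorem, the Laplace transform of a positive measure is singular at each finite endpoint of its interval of convergence. Applying this along real segments issued from $(s_0,s_0)$ shows that the left-hand side of \eqref{Beta} converges on the whole tube. The two sides then agree there, which proves (b).

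\subsubsection{Proof of {\rm (c)}}

Here $R=X$. For a real $\ell\neq0$, let $\om_{c,\ell}$ be the meromorphic continuation of $y\mapsto\om_c(y/\ell)$ from $y>0$ to the Riemann surface of the logarithm. Thus
$$\om_{c,1}(y)=y^{\frac{c-1-\ga}{2\ga}}\,S\Big(\frac c2+\frac{\ii\log y}{2\pi}\Big)S\Big(\frac c2-\frac{\ii\log y}{2\pi}\Big),\qquad\om_{c,-1}=\om_{c+1,1}.$$
The poles of $S$ lie in $(-\infty,0]$, so $\om_{c,\ell}$ is holomorphic for $|\arg y|<\pi c$. By \eqref{AsS},
\begin{equation}\label{Asom}
|\om_{c,1}(y)|\;\sim\;\max(1,|y|)^{\frac{c-1-\ga}{\ga}}\qquad\mbox{as }|y|\to0\mbox{ or }\infty,
\end{equation}
uniformly for bounded $c$ and $\arg y$. In particular, $\om_c$ is continuous on $\rl$. The key relation is
\begin{equation}\label{rot}
\om_{c+\ga,\ell}(ye^{\pm\ii\pi\ga})\;=\;(1-e^{\pm\ii\pi c}\,y/\ell)\;\om_{c,\ell}(y).
\end{equation}
For $\ell=1$ and the lower sign, \eqref{S} shows indeed that
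$$\frac{\om_{c+\ga,1}(ye^{-\ii\pi\ga})}{\om_{c,1}(y)}=2\sqrt y\,e^{-\ii\pi(c-1)/2}\sin\Big(\frac{\pi c+\ii\log y}{2}\Big)=1-ye^{-\ii\pi c}.$$
The upper sign follows by conjugation, the case $\ell=-1$ by changing $c$ into $c+1$, and the general case by scaling.

Suppose first $a>0$. Set $\nu=1$ if $\lbd\mu>0$ and $\nu=0$ if $\lbd\mu<0$. Define
\begin{align*}
p_+(y)&=|\lbd|^{-1}\sin(\pi b)\,|y|^{\nu/\ga}\,\om_b(y/\lbd)\,\om_{a+\ga}(y/\mu),\\
p_-(y)&=|\mu|^{-1}\sin(\pi a)\,|y|^{\nu/\ga}\,\om_{b+\ga}(y/\lbd)\,\om_a(y/\mu),
\end{align*}
except that $p_\pm=0$ on $(-\infty,0)$ if $\nu=1$. By \eqref{Asom}, these non-negative functions are continuous on $\rl$ and are $O(|y|^{-1-\delta/\ga})$ at infinity. The transforms
$$n_\pm(s)=\int_0^\infty y^sp_\pm(y)\,dy,\qquad\tilde n_\pm(s)=\int_0^\infty y^sp_\pm(-y)\,dy$$
are hence holomorphic for $-1<\re s<\delta/\ga$. A small rotation of the path of integration shows that they decay exponentially on closed substrips.

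Let $s\in(0,\delta/\ga)$ be real. By \eqref{rot},
\begin{align*}
e^{\ii\pi b}n_+(s)-\lbd\,n_+(s-1)&=-\sgn(\lbd)\sin(\pi b)\,Q_+,\\
e^{-\ii\pi a}n_-(s)-\mu\,n_-(s-1)&=-\sgn(\mu)\sin(\pi a)\,Q_-,
\end{align*}
where
\begin{align*}
Q_+&=\int_0^\infty y^{s+\nu/\ga}\,\om_{b+\ga,\lbd}(ye^{\ii\pi\ga})\,\om_{a+\ga,\mu}(y)\,\frac{dy}y,\\
Q_-&=\int_0^\infty y^{s+\nu/\ga}\,\om_{b+\ga,\lbd}(y)\,\om_{a+\ga,\mu}(ye^{-\ii\pi\ga})\,\frac{dy}y\cdot
\end{align*}
Since $a,b>0$, the function integrated against $dy/y$ in $Q_+$ is holomorphic near the sector $-\pi\ga\le\arg y\le0$. In this sector it is $O(|y|^s)$ at zero and $O(|y|^{s-\delta/\ga})$ at infinity. Rotating the path to $\arg y=-\pi\ga$ gives
$$Q_+=e^{-\ii\pi(\ga s+\nu)}\,Q_-=-\sgn(\lbd\mu)\,e^{-\ii\pi\ga s}\,Q_-.$$
Therefore
$$\frac{e^{\ii\pi\ga s}}{\sin\pi b}\big(e^{\ii\pi b}n_+(s)-\lbd\,n_+(s-1)\big)\;=\;\frac{-1}{\sin\pi a}\big(e^{-\ii\pi a}n_-(s)-\mu\,n_-(s-1)\big).$$
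Taking imaginary parts, before and after multiplying by $e^{-\ii\pi\ga s}$, we get
\begin{equation}\label{nn}
\begin{split}
n_+(s)\sin\pi(b+\ga s)-n_-(s)\sin\pi b&\;=\;\lbd\,n_+(s-1)\sin\pi\ga s,\\
n_-(s)\sin\pi(a+\ga s)-n_+(s)\sin\pi a&\;=\;\mu\,n_-(s-1)\sin\pi\ga s.
\end{split}
\end{equation}
These equations extend analytically to $0<\re s<\delta/\ga$.

The pair $\tilde n_\pm$ satisfies \eqref{nn} with $(-\lbd,-\mu)$ in place of $(\lbd,\mu)$. This is trivial if $\nu=1$, and follows from the same computation if $\nu=0$. Consequently, the pair
$$N_\pm(s)\;=\;e^{-\ii\pi s/2}\,n_\pm(s)+e^{\ii\pi s/2}\,\tilde n_\pm(s)$$
satisfies \eqref{nn} with $(-\ii\lbd,-\ii\mu)$ in place of $(\lbd,\mu)$. As $s\downarrow0$, both $s\,n_+(s-1)$ and $s\,\tilde n_+(s-1)$ tend to $p_+(0)$, so that $sN_+(s-1)\to0$. The first equation then gives $N_+(0)=N_-(0)$. In other words, $p_+$ and $p_-$ have the same mass $N>0$.

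For $\theta>0$ and $\pm x>0$, set
$$\varphi(x)\;=\;N^{-1}\int\theta^s\,|x|^{\ga s}\,N_\pm(s)\,\mm(ds).$$
Since $\Ga(-s)N_\pm(s)$ decays exponentially, $\varphi$ is smooth and $|\varphi(x)-1|\le C|x|^{\ga s_0}$. Recall that $K(w)\sin\pi w=w$ for $R=X$. As before, Lemma \ref{gen}, the equations for $N_\pm$ and \eqref{shift} give
$$\cL\varphi(x)\;=\;-\ii\theta\ga\,(\lbd\Un_{\{x>0\}}+\mu\Un_{\{x<0\}})\,|x|^{\ga-1}\,\varphi(x).$$
We already know that $I_\pm$ are finite, so Lemma \ref{verif} yields $\varphi(1)=\esp[e^{\ii\theta(\lbd Y_++\mu Y_-)}]$.

On the other hand, \eqref{exp} and Fubini's theorem give
$$\int z^s\,n_+(s)\,\mm(ds)=\int_0^\infty e^{-zy}\,p_+(y)\,dy,\qquad\re z>0.$$
This extends to $z=-\ii\theta$ by dominated convergence. Adding the analogous formula for $\tilde n_+$ at $z=\ii\theta$, we find $\varphi(1)=N^{-1}\int_\rl e^{\ii\theta y}p_+(y)\,dy$. Hence $\lbd Y_++\mu Y_-$ has density $p_+/N$, which is (c) for $a>0$.

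It remains to let $a\downarrow0$, with $b$ and $\ga$ fixed. Every triple $(a,b,\ga)$ with $a+b<1$ is admissible, since it comes from $\al=2-a-b$. By \eqref{Beta} for imaginary $u,v$, the law of $(Y_+,Y_-)$ is weakly continuous in $a$. The function displayed in (c) converges pointwise, and also in $L^1$ by the uniformity in \eqref{Asom}. This gives (c) for $a=0$ and completes the proof. \qed

\begin{REMS}
For $\al>1$ and $q=1$, three applications of \eqref{G} reduce \eqref{m} to
\begin{equation}\label{MomA}
\esp[\cA_{\al,1}^s]\;=\;(\al+1)^s\,\frac{\Ga(1-r)\,\Ga(1-(\al+1)s)}{\Ga(1-r-s)\,\Ga(1-s)},\qquad s<r=\frac1{\al+1}\cdot
\end{equation}
This is the moment formula from which \eqref{LS} is deduced in \cite{LS2}.
\end{REMS}

\subsection{Proof of Corollary \ref{area}}

We first show that for every integer $k\ge0$, every $c\in(0,2)$ and $y>0$,
\begin{equation}\label{elem}
\om_c(y)\,\om_{2k+2-c}(y)\;=\;\frac{\prod_{j=1}^k\big(y^{2/\ga}-2y^{1/\ga}\cos(\pi(2j-c)/\ga)+1\big)}{y^2-2y\cos(\pi c)+1}\cdot
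\end{equation}
With $z=c/2+\ii\log y/(2\pi)$, the left-hand side is $y^{k/\ga-1}|S(z)S(k+1-z)|^2$. By \eqref{S},
$$S(z)S(k+1-z)\;=\;\frac{S(z)}{S(z-k+\ga)}\;=\;\frac{\prod_{j=1}^k2\sin(\pi(z-j)/\ga)}{2\sin\pi(z-k)},$$
and \eqref{elem} follows from $|2\sin(x+\ii\xi)|^2=2\cosh2\xi-2\cos2x$.

We now apply the Theorem with $q=1$, $\lbd=1$ and $\mu=-1$. Then $\ga=1/r$, $b=1-\beta$ and $a+b+\ga=3$. By (a) and \eqref{LS}, the required identity holds with $\Y=Y_+-Y_-$. By (c), the density of $\Y$ is a constant times $\om_b(y)\om_{4-b}(y)$ for $y>0$, and the same constant times $\om_{b+1}(-y)\om_{3-b}(-y)$ for $y<0$. By \eqref{elem} with $k=1$, these products are $g_{1+\beta}(y)$ and $g_\beta(-y)$.

To find the constant, let $d\in(0,2)\setminus\{1\}$ and use the classical integral
$$\int_0^\infty\frac{y^s\,dy}{y^2-2y\cos\pi d+1}=\frac{\pi}{\sin\pi d}\,(\cos\pi ds-\cot\pi s\,\sin\pi ds),\qquad|s|<1.$$
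Evaluating it at $s=2r$, $s=r$ and $s\to0$ gives
\begin{equation}\label{mass}
\int_0^\infty g_d(y)\,dy\;=\;\frac{\pi}{\sin\pi d}\Big(\frac{\sin2\pi rd}{\sin2\pi r}-d\Big).
\end{equation}
We add the values at $d=\beta$ and $d=1+\beta$. Since
$$\sin2x+\sin2x'-\sin(2x+2x')=4\sin x\,\sin x'\,\sin(x+x'),$$
the sum is $1/\kappa$. \qed

\subsection{Proof of Corollary \ref{sign}}

The area is negative with probability $\pb[\Y<0]$, which is $\kappa$ times \eqref{mass} at $d=\beta$. This gives the first formula.

The density $f_\Y$ of $\Y$ is positive, continuous and bounded, with $f_\Y(0)=\kappa$. The function $|y|^{2-2r}f_\Y(y)$ is bounded and tends to $\kappa$ at $\pm\infty$. Now
$$f(x)=\esp[\cA_\al^{-1}f_\Y(x/\cA_\al)],$$
and $\cA_\al$ has finite moments of orders $-1$ and $1-2r$, because $1-2r<r$. By dominated convergence, $f$ is positive and continuous, $f(0)=\kappa\,\esp[\cA_\al^{-1}]$, and
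$$|x|^{2-2r}f(x)\to\kappa\,\esp[\cA_\al^{1-2r}]\qquad\mbox{as }x\to\pm\infty.$$
The two moments are given by \eqref{MomA}. \qed

\begin{REMS}
The equivalence of the two tails agrees with Lemma 1 in \cite{Si}, where time reversal shows that odd homogeneous functionals are symmetric at inverse local times.
\end{REMS}

\subsection{Proof of Corollary \ref{ratio}}

For $0<c\le1+\ga$, it follows from \eqref{Asom} that $y^{(1+\ga-c)/\ga}\om_c(y)$ is bounded on $(0,\infty)$ and tends to one at infinity. Take $\lbd=1$ in (c), multiply by $\mu^{(a-1)/\ga}$ and let $\mu\downarrow0$. The function in (c) then converges to the integrable function $y^{a/\ga}\om_b(y)$, and is dominated by a multiple of it. This gives the density of $Y_+$. Taking $\mu=1$ and $\lbd\downarrow0$ gives that of $Y_-$ in the same way.

By \eqref{Beta} and \eqref{S}, for imaginary $s$,
$$\esp[Y_+^s]\;=\;\frac{S(a+\ga+\ga s)\,S(\delta-\ga s)}{S(a+\ga)\,S(\delta)}\cdot$$
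Let $\W$ be the variable $Y_+$ obtained after exchanging the positive parameters $b$ and $\delta$. It has the announced density. By (a) and (b),
$$\esp[(A_+/A_-)^s]\;=\;[a+\ga]_s\,[b]_{-s}\;=\;\frac{\Ga(1+s)\,\Ga(1-s)\,S(\ga)^2}{S(\ga+\ga s)\,S(\ga-\ga s)}\;\esp[\W^s].$$
By \eqref{S}, one has $S(\ga+\ga s)S(\ga-\ga s)=\sin(\pi\ga s)/\sin(\pi s)$, and in particular $S(\ga)^2=\ga$. The factor in front of $\esp[\W^s]$ is thus $\pi\ga s/\sin(\pi\ga s)=\Ga(1+\ga s)\Ga(1-\ga s)$, which finishes the proof. \qed

\section{Final remarks}

\subsection{Other monomials}

If $q$ is an integer, then $a+b+\ga$ equals $q+2$ for $\al>1$ and $-q$ for $\al<1$. Hence \eqref{elem} applies in (c) with $\lbd=1$ and $\mu=(-1)^q$. Every absolutely convergent integral $\int_0^TL_t^q\,dt$ with $b>0$ is therefore distributed as the product of $\cA_{\al,q}$ and of a variable with an elementary density.

For $q=0$, the variable $T$ is the product of $\Z_{1/\al}$ and of a positive variable with density proportional to $y^{1/\al}/(y^2-2y\cos\pi b+1)$. This is the law found in \cite{KKPW,LS1}. For $q=-1$ one has $\ga=\delta$, and \eqref{m} reduces to $\delta^{-s}\Ga(1+(1-\al)s)$. We obtain, for all $\al\neq1$ and all $\rho$,
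$$\int_0^T\frac{dt}{L_t}\;\elaw\;\frac{\bG_1^{1-\al}}{|\al-1|}\times\big(\cos\pi b+\bC_1\sin\pi b\big).$$

\subsection{Recurrent and transient processes}

The law of $(Y_+,Y_-)$ depends only on $(a,b,\ga)$. For $\al\in(1,2)$, this triple is unchanged when $(\al,\al\rho,q)$ is replaced by $(2-\al,1-\al\rho,-2-q)$. In particular, the ratio $A_+/A_-$ has the same law for the recurrent process stopped at zero and for its transient partner run forever. Likewise, the variable $\Y$ of Corollary \ref{area} is also the second factor of the perpetual integral $\int_0^\infty L_t^{-3}dt$ of the transient partner.

\subsection{Two different exponents}

The Theorem does not give the joint law of functionals with different exponents, such as $T$ and the area. If $A_+$ and $A_-$ are defined with two different exponents, one can still write down \eqref{FE} and its companion. But our product solution relies on the fact that both equations shift $w$ by the same amount $\ga$, and we do not know how to solve them otherwise.

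\end{document}
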